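# Fixed-time genealogies of continuous-state branching processes with immigration, and the rigidity of Beta-coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkner et al. (2005) and Foucart and Hénard (2013) found Beta-coalescents and $M$-coalescents in stable branching processes sampled at suitable random times. The link at a deterministic time was left open. We show that the fixed-time genealogy, weighted by an explicit density and run on a clock read from the genealogy itself, is exactly the $M$-coalescent. We then determine the branching mechanisms for which the link survives when every change of time and every change of measure is allowed. Without immigration there is a sharp dichotomy. If an explicit Hellinger integral converges, the genealogy is that of a Beta-coalescent up to a change of measure (or, in the quadratic case, that of Kingman's coalescent up to finitely many mergers). Otherwise, the joint law of the population size and the genealogy is singular with respect to every product measure. For $\Psi(q)=q^\alpha+q^\theta$ with $1<\theta<\alpha<2$, the transition occurs at $\alpha-\theta=1/2$.

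**Key words.** Continuous-state branching processes, Immigration, Beta-coalescent, $M$-coalescent, Reduced trees, Absolute continuity, Random time change.

## 1 Introduction

Branching processes and exchangeable coalescents are the two standard sources of random genealogies, and a long line of work asks when they agree. Birkner et al. [7] proved that the ratio process of a continuous-state branching process (CB for short) is a time-changed $\Lambda$-Fleming-Viot process exactly when the branching mechanism is stable. The genealogy is then the $Beta(2-\alpha,\alpha)$-coalescent; see also [4]. Foucart and Hénard [10] treated stable processes with immigration (CBIs for short) and obtained a two-parameter family of $M$-coalescents.

These results concern a population sampled at a random time. For $\alpha\in(1,2)$, the genealogy at a deterministic time is posed as an open question at the end of Section 4 of [10]. A second question concerns the other mechanisms. Berestycki, Berestycki and Limic [3] coupled general $\Lambda$-coalescents with CBs so that the numbers of ancestors agree asymptotically. One may therefore suspect that the restriction to stable mechanisms comes only from asking for an exact equality in law. This article addresses both questions.

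- For a stable CBI and a fixed time $T$, the genealogy becomes exactly the $M$-coalescent of [10] after an explicit weighting and time change. Conversely, the size and the genealogy at time $T$ can be rebuilt from that coalescent (Theorem 2).
- For a general CB, we compare the *shape* of the genealogy, which is invariant under all time changes, with coalescent models up to null sets. An integral test on the branching mechanism decides between two cases. In the first, the shape is essentially that of a Beta- or Kingman coalescent, whatever the population size. In the second, any given model is singular to the shape for almost every population size. The second conclusion holds with arbitrary immigration (Theorem 3).

Fixed-time genealogies have been described by other means: reduced trees [8], consecutive coalescents [11], and sampling formulas [12, 15]. For stationary stable CBIs, see [1]. We use reduced trees as our starting point. The link with Kingman's coalescent at a fixed time is known when $\alpha=2$ [2, 10]. For $\alpha<1$, a Beta-coalescent was recently found in Galton-Watson trees near explosion [13].

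The closest antecedent of Theorem 2 is the formula of Berestycki, Berestycki and Schweinsberg [5, Section 1.2] for the block frequencies of the Beta-coalescent given the number of blocks. Without immigration, Theorem 2 is a process version of that formula. Hénard [14] observed that the offspring law $\pi^\alpha$ below also governs the fixation line. Theorem 3 is the main result. It is a form of the characterization in [7] at the level of null sets, and we know of no earlier result of this kind.

**Outline.** Section 2 recalls the reduced forest of a CBI and the $M$-coalescents. The results are stated in Section 3. Section 4 treats the stable case and Section 5 the general one.

## 2 The genealogy of a CBI at a fixed time and the $M$-coalescents

### 2.1 Background on CBIs and their reduced forests

Let $(Y_t,t\ge0)$ be a critical CBI with mechanisms
$$\Psi(q)=\tfrac12\sigma^2q^2+\int_0^\infty(e^{-qh}-1+qh)\,\nu(dh),\qquad \Phi(q)=\beta q+\int_0^\infty(1-e^{-qh})\,\nu_0(dh),$$
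where $\int(h\wedge h^2)\nu(dh)$ and $\int(1\wedge h)\nu_0(dh)$ are finite. Throughout, we assume Grey's condition $\int^\infty dq/\Psi(q)<\infty$. The solution of $\partial_tv_t(q)=-\Psi(v_t(q))$, $v_0(q)=q$, can then be written $v_t(q)=\int(1-e^{-qy})\ell_t(dy)$. Here $\ell_t$ has finite mass $v_t:=v_t(\infty)$ and first moment $1$. Put
$$\mu_k(v)=\frac{v^k|\Psi^{(k)}(v)|}{k!}\quad(k\ge2),\qquad \varphi_k(v)=\frac{v^k|\Phi^{(k)}(v)|}{k!}\quad(k\ge1).$$
Then $\mu(v):=\sum_k\mu_k(v)=v\Psi'(v)-\Psi(v)$ and $\sum_k(k-1)\mu_k(v)=\Psi(v)$.

Fix $T>0$. An individual alive at time $t<T$ is an *ancestor* if it has descendants at time $T$. Let $Z_t$ be the number of ancestors, and write $v=v_{T-t}$. We use two standard facts.

- Given $Y_t$, the variable $Z_t$ is Poisson with mean $vY_t$. The masses at time $T$ of the $Z_t$ families are independent with law $\ell_{T-t}/v$.
- The ancestors form a Markov branching forest with immigration, called the *reduced forest*. At time $t$, each ancestor is replaced by $k\ge2$ ancestors at rate $\mu_k(v)/v$, and $k\geq1$ new ancestors immigrate at rate $\varphi_k(v)$.

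For $\Phi=0$, see [8, Theorem 2.7.1]. The immigration rates follow from the Poisson decomposition of a CBI, since a pack of immigrants of size $h$ contains a Poisson$(hv)$ number of ancestors.

**Lemma 1.** *Almost surely $Z_t/v_{T-t}\to Y_T$ as $t\uparrow T$, and the same holds within each family. The measure $\ell_T$ is absolutely continuous.*

*Proof.* Condition on $Z_0$ and on the times $t_j$ and sizes $k_j$ of the immigration events. Then $Z_t/v_{T-t}$ is a submartingale with mean at most $Z_0/v_T+\sum_jk_j/v_{T-t_j}$. This sum is a.s. finite, because
$$\sum_k(1\wedge k/v)\varphi_k(v)\le\beta+\int(1\wedge h)\nu_0(dh).$$
So the submartingale converges. The first fact above identifies the limit, since $Y$ a.s. does not jump at $T$. The argument for one family is the same.

The identity $\Psi(z)v_T'(z)=\Psi(v_T(z))$ extends from $z>0$ to $\operatorname{Re}z\ge0$, where $|v_T(z)|\le2v_T$. We have $|\Psi(i\xi)|\ge c\Psi(|\xi|)$, because $(1-\cos x)+(x-\sin x)\ge c'(x\wedge x^2)$ for $x>0$. By Grey's condition, the Fourier transform of $y\,\ell_T(dy)$ is therefore integrable. $\square$

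Sample individuals $1,2,\dots$ independently and uniformly from the population at time $T$. For $0<t\le T$, let $\Pi^T_t$ be the partition of $\{0,1,\dots\}$ that groups them according to their ancestor at time $T-t$. The block of $0$ collects the descendants of later immigrants. We take the right-continuous version. The *number of blocks* never counts the block of $0$.

The *shape* $\mathcal S$ is the sequence of distinct values of $\Pi^T$, listed from the coarsest. By Lemma 1, the frequencies of the families are limiting proportions in the forest. The sampling therefore depends on the order of the events, but not on their times.

### 2.2 Background on $M$-coalescents

Let $M=(\Lambda_0,\Lambda_1)$ be a pair of finite measures on $[0,1]$. The $M$-coalescent of Foucart [9] is a Feller process of partitions of $\{0,1,\dots\}$, started from singletons. Its restrictions to $\{0,\dots,n\}$ are Markov chains with the following rates when there are $b$ blocks.

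- Any $k\ge2$ blocks merge at rate $\int x^{k-2}(1-x)^{b-k}\Lambda_1(dx)$.
- Any $k\ge1$ blocks join the block of $0$ at rate $\int x^{k-1}(1-x)^{b-k}\Lambda_0(dx)$.

For $\Lambda_0=0$ this is the $\Lambda_1$-coalescent.

Let $\alpha\in(1,2]$, $a=\alpha-1$ and $\kappa\ge0$. Write $Beta(x,y)$ for the Beta *probability* law, with $Beta(0,y)=\delta_0$, and set
$$M_{\alpha,\kappa}=\Big(\frac\kappa\alpha\,Beta(2-\alpha,\alpha-1),\ Beta(2-\alpha,\alpha)\Big).$$
Up to a constant factor, these are the pairs found in [10]. Let $m_*=0$ if $\kappa>0$ and $m_*=1$ if $\kappa=0$; this is the final number of blocks. For $m\ge m_*$, the *$m$-stopped* coalescent is the coalescent conditioned to have $m$ blocks at some time, and stopped at that time. For $m=m_*$ it is the whole coalescent.

We shall also need the probability laws $\pi^\alpha$ and $s$, and the weights $\gamma(b)$, defined by
$$\pi^\alpha_k=\frac1a\left|\binom\alpha k\right|\ \ (k\ge2),\qquad s_k=\left|\binom ak\right|\ \ (k\ge1),\qquad \gamma(b)=\frac{\Gamma(b+a)}{\Gamma(\alpha+1)\Gamma(b)}\ \ (b\geq1).$$

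## 3 Relations between fixed-time genealogies and $M$-coalescents

### 3.1 Stable mechanisms

Take $\Psi(q)=q^\alpha/a$ and $\Phi(q)=\kappa q^{a}$. After a linear change of time, this covers all the CBIs of [10] with non-zero branching. The value $\kappa=\alpha/a$ gives the CB conditioned on non-extinction.

If $Y_0=x$, then $Z_0$ is Poisson with mean $xT^{-1/a}$. It therefore suffices to describe the genealogy given $Z_0=m$. Let $N_t$ be the number of blocks of $\Pi^T_t$, and set
$$A=\inf\{t>0:N_t=m\},\qquad S(t)=\int_0^t\frac{dr}{r\,\gamma(N_r)}\quad(t\le A).$$

**Theorem 2.** *Let $m\ge m_*$ and condition on $Z_0=m$.*

*(i) The variable $A\,Y_T^{1-\alpha}$ has finite mean. Under the law biased by this variable, $(\Pi^T_{S^{-1}(s)},\,0< s\le S(A))$ is the $m$-stopped $M_{\alpha,\kappa}$-coalescent.*

*(ii) Conversely, let $\Pi$ be that coalescent, $\zeta$ its stopping time and $K_s$ its number of blocks. Put $U_s=\int_s^\zeta\gamma(K_r)dr$. The limit*
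$$G=\lim_{s\downarrow0}K_s^{\,a}e^{-U_s}$$
*exists, is positive and has finite mean. Bias the law of $\Pi$ by $G$, and let $A$ be independent with $\mathbb P(A\le t)=(t/T)^{m+\kappa}$. Then the size $(AG)^{1/a}$, together with the genealogy that takes the value $\Pi_s$ at time $Ae^{-U_s}$, has the law of $(Y_T,\Pi^T)$.*

The clock $S$ depends on the genealogy alone. As $t\downarrow0$, it is asymptotic to $\Gamma(\alpha+1)\int_{T-t}^TY_r^{1-\alpha}dr$, a constant multiple of the clock used in [7, 10].

### 3.2 General mechanisms

Let $p(v)=(\mu_k(v)/\mu(v))_{k\ge2}$ be the offspring law of the reduced forest. Write $d(p,p')^2=\sum_k(\sqrt{p_k}-\sqrt{p'_k})^2$ for the squared Hellinger distance. For $\alpha\in(1,2]$, consider the condition
$$\int_1^\infty d\big(p(v),\pi^\alpha\big)^2\,dv<\infty.\tag{$K_\alpha$}$$

**Theorem 3.** *Let $m\ge1$ and condition on $Z_0=m$.*

*(i) Suppose that $(K_\alpha)$ fails for every $\alpha\in(1,2]$. Then, whatever $\Phi$, the law of $(Y_T,\mathcal S)$ is singular with respect to every product of probability measures. In particular, for any law $\mathbf Q$ on shapes, the law of $\mathcal S$ given $Y_T=y$ is singular to $\mathbf Q$ for almost every $y$ under the law of $Y_T$.*

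*(ii) Suppose that $(K_\alpha)$ holds for some $\alpha\in(1,2)$. Assume either that $\Phi=0$, and then put $\kappa=0$, or that for some $\kappa>0$*
$$\int_1^\infty\sum_{k\ge1}\Big(\sqrt{\varphi_k(v)}-\sqrt{\kappa s_k\mu(v)/v}\Big)^2\frac{dv}{\Psi(v)}<\infty.\tag{1}$$
*Then the law of $(Y_T,\mathcal S)$ is equivalent to the product of Lebesgue measure on $(0,\infty)$ and the law of the shape of the $m$-stopped $M_{\alpha,\kappa}$-coalescent.*

*(iii) Suppose that $(K_2)$ holds and $\Phi=0$. Then a.s. only finitely many mergers involve more than two blocks, and with positive probability none does. On that event, $\mathcal S$ is independent of $Y_T$ and is distributed as the shape of the $m$-stopped Kingman coalescent.*

For $\Phi=0$ the three cases are exhaustive. Far from the stable mechanisms, singularity holds even when the population size is not observed.

**Proposition 4.** *Suppose that $\Psi$ is not regularly varying at infinity with an index in $(1,2]$. Then, given $Z_0=m\geq1$, the law of $\mathcal S$ is singular to that of the shape of every $m$-stopped $M$-coalescent.*

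**Remark 5.**

- Let $\Psi(q)=q^\alpha+q^\theta$ with $1<\theta<\alpha<2$. Then $p(v)=(1-\epsilon)\pi^\alpha+\epsilon\pi^\theta$ with $\epsilon\asymp v^{\theta-\alpha}$. Since $\sum_k(\pi^\theta_k)^2/\pi_k^\alpha<\infty$, we get $d(p(v),\pi^\alpha)\asymp\epsilon$. So $(K_\alpha)$ holds if and only if $\alpha-\theta>1/2$.
- Let $\sigma=0$ and $\nu(dh)=f(h)h^{-1-\alpha}dh$. Poisson mixing contracts the Hellinger distance, so $(K_\alpha)$ holds as soon as $\int_0^1(\sqrt{f(h)}-\sqrt c)^2h^{-2}dh<\infty$ for some $c>0$. This covers tempered and truncated stable mechanisms.
- If $\sigma>0$, then $(K_2)$ reads $\int_0^1h\,\nu(dh)<\infty$.
- We do not claim that (1) is necessary. Nor do we treat comparisons with a coalescent that is allowed to depend on $y$.

## 4 Proof of Theorem 2

Here $v_t=t^{-1/a}$, $\mu_k(v)=v^\alpha\pi^\alpha_k$ and $\varphi_k(v)=\kappa v^as_k$. In the time $u=\log(T/(T-t))$, the reduced forest is therefore homogeneous. An event $e$ leading from $b'$ to $b$ ancestors is of one of two kinds:

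- a branching, with $b=b'+k-1$ and rate $q(e)=b'\pi_k^\alpha$;
- an immigration, with $b=b'+k$ and rate $q(e)=\kappa s_k$.

The total rate is $b'+\kappa$. Put $g(b)=b!/\Gamma(b+a)$.

**Lemma 6.** *With $b\ge1$ blocks, the $M_{\alpha,\kappa}$-coalescent performs the reverse of an event $e$ from $b'$ to $b$ at rate $\gamma(b)\,g(b)\,q(e)/g(b')$. Its total jump rate is $(b-1+\kappa)\gamma(b)$.*

*Proof.* Evaluating the Beta integrals shows that $k$ given blocks merge, or join the block of $0$, at the respective rates
$$\frac{k!\,\pi^\alpha_k\,\Gamma(b'+a)}{\Gamma(\alpha+1)\Gamma(b)},\qquad\frac{\kappa\,k!\,s_k\,\Gamma(b'+a)}{\Gamma(\alpha+1)\Gamma(b)}.$$
Multiplying by $\binom bk$ gives the first claim.

Let $F(z)=\sum_{b\ge0} z^b/g(b)=\Gamma(a)(1-z)^{-a}$. The sum of $q(e)/g(b')$ over all events that lead to $b$ is the coefficient of $z^b$ in
$$F'(z)\Big(z+\frac{(1-z)^\alpha-(1-z)}a\Big)+\kappa F(z)\big(1-(1-z)^a\big)=zF'(z)+(\kappa-1)\big(F(z)-\Gamma(a)\big).$$
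For $b\geq1$ this coefficient is $(b-1+\kappa)/g(b)$. $\square$

Let $b_0=m<b_1<\cdots$ be the successive values of $Z$. Let $e_i$ be the event that leaves $b_i$, and $w_i$ the holding time at $b_i$ in the clock $u$. Then $A=Te^{-w_0}$ has the law given in (ii), and it is independent of the later evolution.

By Lemma 1, $Y_T=A^{1/a}W$, where
$$W=\lim_{j\to\infty}b_j\,e^{-(w_1+\dots+w_j)/a}\in(0,\infty).$$
Hence $AY_T^{1-\alpha}=W^{-a}$. Given $b_1=b$, the variable $W$ has the law of $Y_1$ given $Z_0=b$ for the horizon $T=1$. Its Laplace transform is
$$\big(1-(1+q^{-a})^{-1/a}\big)^b(1+q^a)^{-\kappa}=O\big(q^{-a(b+\kappa)}\big)\quad\text{as }q\to\infty.$$
This decreases in $b$, and $b\geq m+1$ gives $b+\kappa>1$. The formula $\Gamma(a)W^{-a}=\int_0^\infty q^{a-1}e^{-qW}dq$ now shows that $\mathbb E[W^{-a}]<\infty$.

Let $\mathbb Q_m$ be the law biased by $W^{-a}$. The clock $S$ turns $w_i$ into $w_i/\gamma(b_i)$. These times are summable, since $\gamma(Z_u)$ grows like $e^u$.

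*Proof of (i) for $m=m_*$.* Fix a large $L$, and let $j$ be the last index with $b_j\le L$. Label the $b_j$ ancestors present just before $e_j$ in a uniformly random order. Call *past* the labelled forest from $e_0$ up to that moment. Call *future* the event $e_j$, all later events, and the sample.

Under $\mathbb P$, the ancestor that splits is always chosen uniformly. This has two consequences.

- Given $b_j$, the past and the future are independent.
- Given the events and holding times of the past, each backward step involves a uniformly chosen set of lineages.

The weight $W^{-a}$ equals $e^{w_1+\dots+w_j}$ times a function of the future. So both properties persist under $\mathbb Q_m$. Moreover, given $b_j=b>m$, the density of $(e_0,w_1,\dots,e_{j-1},w_j)$ under $\mathbb Q_m$ is proportional to
$$\prod_{i=1}^jq(e_{i-1})\,e^{-(b_i-1+\kappa)w_i}.\tag{2}$$

Now start the coalescent from $b$ blocks. By Lemma 6, it reverses $e_{j-1},\dots,e_0$, with holding times $w_i/\gamma(b_i)$, with density $g(b)/g(m)$ times (2). Both are probability densities, so they coincide. Thus, given the future, the labelled ancestors evolve backwards as an $M_{\alpha,\kappa}$-coalescent.

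Let $\tau_L=\sum_{i>j}w_i/\gamma(b_i)$, which tends to $0$ as $L\to\infty$. By consistency of the coalescent, the time-changed genealogy restricted to $\{0,\dots,n\}$ evolves as an $M_{\alpha,\kappa}$-coalescent from time $\tau_L$ on.

It remains to see that it starts from singletons with probability tending to one. Under $\mathbb P$, the families of the ancestors at time $T-r$ have masses $r^{1/a}$ times i.i.d. integrable variables, and there are $O(r^{-1/a})$ of them. So the largest mass tends to $0$ with $r$. The mass descending from later immigrants is distributed as $r^{1/a}$ times a fixed variable, and it also tends to $0$. Since $\mathbb Q_m\ll\mathbb P$, letting $L\to\infty$ finishes this case.

*Proof of (i) for $m>m_*$.* Condition $\mathbb Q_{m_*}$ on $Z$ visiting $m$. By the Markov property and the factorization of $W^{-a}$, the forest seen from the event that leaves $m$ has its law under $\mathbb Q_m$. The previous case then gives the claim.

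*Proof of (ii).* For $s=S(t)$ we have $U_s=\log(A/t)$. Hence $G=W^a$ and $Y_T=(AG)^{1/a}$. Biasing $\mathbb Q_m$ by $G$ gives back $\mathbb P$. $\square$

## 5 Proof of Theorem 3 and Proposition 4

The main work is part (i), and it relies on four lemmas. Lemma 7 shows that the shape determines the times of the events up to one unknown translation. If the population size is not pinned down by the shape, Lemma 8 forces $\Psi$ to be regularly varying. Lemma 9 controls how fast the offspring law changes with time. Lemma 10 then detects the translation from the sizes of the mergers, unless $(K_\alpha)$ holds.

We condition on $Z_0=m\ge1$ and write $Y=Y_T$. By Lemma 1, $Y$ is positive and has a density.

### 5.1 The branching clock

Put
$$\omega(v)=\log\frac{\Psi(v)}v,\qquad V=\omega^{-1}:\mathbb R\to(0,\infty),\qquad\rho(v)=v\omega'(v)=\frac{\mu(v)}{\Psi(v)}.$$
The functions $\mu$ and $\Psi(v)/v$ increase. Since $\Psi''$ is non-increasing, so are $\mu(v)/v^2$ and $\Psi(v)/v^2$. Consequently
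$$0<\rho\le1,\qquad\rho(v)/v\text{ is non-increasing},\qquad v^2\rho(v)\text{ is non-decreasing}.\tag{3}$$
In particular, $\omega$ is $1$-Lipschitz in $\log v$, and $(\log V)'\ge1$.

From now on the forest is indexed by $u=\omega(v_{T-t})$. In this clock, each ancestor branches at rate $1$, with offspring law $P(u):=p(V(u))$. Lemma 1 reads $Z_u/V(u)\to Y$.

Let $b_0<b_1<\cdots$ be the values of $Z$, and let $u_i$ be the time at which it leaves $b_i$. Let $\mathcal B$ be the set of indices $i$ at which this event is a branching, and let $k_i=b_{i+1}-b_i+1$ be the offspring number. Set
$$R=\big((b_i)_{i\geq0},\mathcal B\big),\qquad H_i=\sum_{j\le i,\ j\in\mathcal B}\frac1{b_j}.$$
Both are functions of $\mathcal S$. A function of $R$ is a *tail function* if, for every $L$, it depends only on the part of $R$ where $b_i\geq L$.

Finally, let $X_u=u-\sum_{u_j\le u,\,j\in\mathcal B}1/b_j$, and let $\sigma_n=\inf\{u:Z_u\ge2^n\}$.

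**Lemma 7.** *The process $X$ converges to a limit $\Theta$, and $\mathbb E|X_{\sigma_n}-\Theta|\le C2^{-n/2}$. Almost surely,*
$$\sup_{u\ge\sigma_n}|X_u-\Theta|\le n2^{-n/2}\quad\text{for all large }n.\tag{4}$$
*Moreover $b_i/V(u_i)\to Y$, $\ b_{i+1}/b_i\to1$, and $\omega(b_i/Y)-H_i\to\Theta$.*

*Proof.* Branchings occur at rate $Z$, so $X$ is a local martingale. The $b_j$ are distinct integers. The quadratic variation of $X$ after $\sigma_n$ is therefore at most $\sum_{b\ge2^n}b^{-2}\le2^{1-n}$. Doob's inequality and the Borel-Cantelli lemma give the first assertions.

As $V$ is continuous, both $b_i/V(u_i)$ and $b_{i+1}/V(u_i)$ tend to $Y$. The Lipschitz property gives $\omega(b_i/Y)-u_i\to0$, and $u_i-H_i=X_{u_i}\to\Theta$. $\square$

**Lemma 8.** *Assume that for every small $t>0$ there exist $y>0$ and a value of $R$ with $b_{i+1}/b_i\to1$, such that $\omega(b_i/y)-H_i$ and $\omega(e^{-t}b_i/y)-H_i$ both converge. Then $\Psi$ is regularly varying with some index $1+a\in[1,2]$, and a.s.*
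$$\Theta=\Xi(R)-a\log Y,\qquad\text{where }\ \Xi(R)=\lim_i\big(\omega(b_i)-H_i\big).\tag{5}$$
*If $a=0$, then $Y$ is a.s. equal to a tail function of $R$.*

*Proof.* The difference $\omega(v)-\omega(e^{-t}v)$ converges along $v=b_i/y$. It is Lipschitz in $\log v$, and $b_{i+1}/b_i\to1$, so it converges as $v\to\infty$. The limit is additive in $t$ and lies in $[0,t]$. It thus equals $at$ for some $a\in[0,1]$. This is regular variation, and (5) follows from Lemma 7.

Let $a=0$. Then $\bar u_i:=\Theta+H_i=\lim_j\big(\omega(b_j)-(H_j-H_i)\big)$ depends only on the part of $R$ from $b_i$ on. It is non-decreasing in $i$. By (4), $|\bar u_i-u_i|\le b_i^{-1/3}$ for large $i$.

Since $\int^\infty\rho(e^x)dx=\infty$, there are $x_n\to\infty$ with $\rho(e^{x_n})\ge x_n^{-2}$. By (3), for $\eta\in(0,1)$,
$$\big|\omega(e^{x_n\pm\eta})-\omega(e^{x_n})\big|\ge\eta\,e^{-2}x_n^{-2}.\tag{6}$$

Let $I_n$ be the first index with $\bar u_i>\omega(e^{x_n})$. Consider the last index with $u_i\le\omega(e^{x_n-\eta})$, and the first index with $u_i>\omega(e^{x_n+\eta})$. At both, $b_i\asymp e^{x_n}$, so $|\bar u_i-u_i|$ is negligible compared with (6). For large $n$, the index $I_n$ therefore exceeds the former and is at most the latter. That is,
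$$Z_{\omega(e^{x_n-\eta})}\le b_{I_n}\le Z_{\omega(e^{x_n+\eta})}.$$
As $\eta$ is arbitrary, $Y=\lim_ne^{-x_n}b_{I_n}$, which is a tail function of $R$. $\square$

### 5.2 Detecting a translation of time

In this subsection, $\Psi$ is regularly varying with index $\alpha=1+a\in(1,2]$, and $\nu\ne0$. In particular, every $p_k(v)$ is positive.

The derivatives of $\Psi$ are monotone. The monotone density theorem [6, Section 1.7] gives $\rho(v)\to a$ and $p_2(v)\to\alpha/2$. For $\alpha<2$, iterating it gives $p_k(v)\to\pi_k^\alpha$ for every $k$. In all cases,
$$d(P(u),\pi^\alpha)\to0,\qquad(\log V)'(u)\to1/a.$$

**Lemma 9.** *There is a bounded function $J\ge0$ on a neighbourhood of $+\infty$ such that*
$$d(P(u),P(u'))^2\le(u'-u)\int_u^{u'}J(w)\,dw\qquad(u<u').$$
*Moreover $J(u)\le CV(u)^{-a/200}$ whenever $d(P(u),\pi^\alpha)^2\le V(u)^{-1/4}$.*

*Proof.* Take $J(u)=\sum_k\big(\partial_u\sqrt{P_k(u)}\big)^2$. The first inequality is then Cauchy-Schwarz.

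Write $v=V(u)$ and $p_k=p_k(v)$. The quantity $4\rho(v)^2J(u)$ is the variance of $v\mu_k'/\mu_k$ under $p(v)$. Since $v\mu_k'=k\mu_k-(k+1)\mu_{k+1}$, we obtain
$$J(u)\le C\sum_{k\ge2}j_k,\qquad j_k=\frac{\big((k-\alpha)p_k-(k+1)p_{k+1}\big)^2}{p_k}.$$
Let $\mathsf N_z$ be Poisson with mean $z$. For $k\ge3$ we have $\mu_k(v)=\int\mathbb P(\mathsf N_{vh}=k)\nu(dh)$, and Cauchy-Schwarz gives
$$j_k\le\frac1{\mu(v)}\int(k-\alpha-vh)^2\,\mathbb P(\mathsf N_{vh}=k)\,\nu(dh).\tag{7}$$

*Large $k$.* For integers $K\ge2$,
$$\mathbb E\big[(\mathsf N_z-z-\alpha)^2;\ \mathsf N_z>K\big]\le C\,(z\wedge z^2/K).$$
For $z\ge K/2$, the left side is at most $z+\alpha^2$. For $z<K/2$, it is at most
$$2\,\mathbb E[\mathsf N_z(\mathsf N_z-1);\mathsf N_z>K]=2z^2\,\mathbb P(\mathsf N_z\ge K-1),$$
and Chebyshev's inequality applies. Using (7) and Potter's bound [6, Theorem 1.5.6], we get for $2\le K\le v$
$$\sum_{k>K}j_k\le C\,\frac{K\Psi(v/K)}{\Psi(v)}\le CK^{-a/2}.$$
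Taking $K=2$ shows that $J$ is bounded, because $p_2\to\alpha/2$.

*Small $k$.* Assume that $\delta:=d(p(v),\pi^\alpha)\le v^{-1/8}$, and take $K=\lfloor v^{1/100}\rfloor$.

If $\alpha<2$, then $(k-\alpha)\pi^\alpha_k=(k+1)\pi^\alpha_{k+1}$, $\ \pi_k^\alpha\ge ck^{-3}$ and $|p_k-\pi_k^\alpha|\le2\delta$. For large $v$ and $k\le K$, it follows that $p_k\ge\pi^\alpha_k/2$. Hence $\sum_{k\le K}j_k\le CK^6\delta^2$.

If $\alpha=2$, then $\sum_{k\ge3}p_k\le\delta^2$ and $j_2=9p_3^2/p_2$. For $k\geq3$, (7) gives $j_k\le2k^2p_k+2(k+1)(k+2)p_{k+2}$. The same bound follows.

Thus $J(u)\le C(K^6\delta^2+K^{-a/2})\le Cv^{-a/200}$. $\square$

Fix $\tau>0$ and a large $u^\circ$, and set
$$\Delta(u)=d(P(u),P(u-\tau))^2,\qquad D(U)=\int_{u^\circ}^UV(u)\Delta(u)\,du,\qquad E(U)=1+\int_{u^\circ}^Uu^8J(u)\,du.$$
Here $D$ measures the information about the translation that the mergers carry. The function $E$ bounds the error that comes from not observing their times.

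**Lemma 10.** *If the laws of $(\Theta,R)$ and $(\Theta+\tau,R)$ are not mutually singular, then $D(U)=O(E(U+3))$.*

*Proof.* Let $\mathbb P'$ be the law of the forest delayed by $\tau$. Under $\mathbb P'$ the offspring law at time $u$ is $P(u-\tau)$, and $(\Theta,R)$ is distributed as $(\Theta+\tau,R)$ is under $\mathbb P$. Under both laws, $Z_u\asymp V(u)$ a.s. and (4) holds.

Suppose that $D(U_l-1)/E(U_l+2)\to\infty$ along some sequence $U_l\to\infty$. We construct a test that separates the two laws. Unspecified constants below may be random.

*Step 1: estimating the times.* We round $\Theta$ in order to remove its dependence on the future, in the spirit of Le Cam's discretized estimators. Let $\xi$ be an independent uniform variable on $[0,1]$. Adjoining $\xi$ does not affect singularity. Put
$$\eta_n=n^32^{-n/2},\qquad r_n(x)=\eta_n\lfloor x/\eta_n+\xi\rfloor.$$
By Lemma 7, $r_n(\Theta)\ne r_n(X_{\sigma_n})$ with probability at most $Cn^{-3}$. Hence a.s. the two agree for large $n$.

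For $2^n\le b_i<2^{n+1}$ with $n\geq1$, set $\hat u_i=r_n(X_{\sigma_n})+H_i$. Set $\hat u_i=0$ if $b_i=1$. For $i\in\mathcal B$, this quantity is known before $k_i$ is drawn. For large $i$, it equals $r_n(\Theta)+H_i$, which is a function of $(\Theta,R,\xi)$. By (4), and since $\log b_i\sim u_i/a$, we have for large $i$
$$|\hat u_i-u_i|\le\varepsilon(u_i),\qquad\text{where }\ \varepsilon(u)=u^4V(u)^{-1/2}.$$

Let
$$Q_i=P(\hat u_i),\qquad Q_i'=P(\hat u_i-\tau),\qquad \epsilon_i=d(P(u_i),Q_i),\qquad \epsilon'_i=d(P(u_i-\tau),Q'_i).$$
By Lemma 9, for large $i$ both $\epsilon_i^2$ and $\epsilon_i'^{\,2}$ are at most $F(u_i)$, where
$$F(u)=\varepsilon(u)\int_{|w-u|\le\varepsilon(u)}\big(J(w)+J(w-\tau)\big)\,dw.$$
The functions $V$ and $\varepsilon$ vary by bounded factors on unit intervals, and $V(u)\varepsilon(u)^2=u^8$. Fubini's theorem therefore gives
$$\int^UV(u)F(u)\,du\le CE(U+1).\tag{8}$$

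*Step 2: the test.* Define
$$f_i(k)=\frac{Q_i(k)-Q_i'(k)}{Q_i(k)+Q_i'(k)}\in[-1,1],\qquad\chi_i=\sum_k\frac{(Q_i(k)-Q'_i(k))^2}{Q_i(k)+Q_i'(k)}\ \ge\ d(Q_i,Q_i')^2.$$
Then $Q_i(f_i)=\chi_i/2=-Q_i'(f_i)$ and $Q_i(f_i^2)\le\chi_i$.

Under $\mathbb P$, the conditional law of $k_i$ is $P_i=P(u_i)$. Write $P_i-Q_i=(\sqrt{P_i}-\sqrt{Q_i})(\sqrt{P_i}+\sqrt{Q_i})$. Cauchy-Schwarz gives
$$P_i(f_i)\ge\frac{\chi_i}2-\epsilon_i(2\sqrt{\chi_i}+\epsilon_i)\ge\frac{\chi_i}4-5\epsilon_i^2,\qquad P_i(f_i^2)\le2\chi_i+2\epsilon_i^2.$$
A martingale with bounded increments is a.s. $o(\text{its bracket})+O(1)$. The triangle inequality gives $\chi_i\ge\Delta(u_i)/3-\epsilon_i^2-\epsilon_i'^{\,2}$. So $\mathbb P$-a.s., uniformly in $j$ and with sums over $i\in\mathcal B$,
$$\sum_{i\le j}f_i(k_i)\ \ge\ \sum_{i\le j}\Big(\frac{\chi_i}8-6\epsilon_i^2\Big)-O(1)\ \ge\ \sum_{i\le j}\Big(\frac{\Delta(u_i)}{24}-7F(u_i)\Big)-O(1).\tag{9}$$

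*Step 3: conclusion.* For a bounded deterministic $\phi\ge0$, the sum $\sum_{i\in\mathcal B,\,u_i\le U}\phi(u_i)$ has compensator $\int^UZ_u\phi(u)du$. By the same strong law, it lies between two positive multiples of $\int^UV\phi$, up to $O(1)$.

Let $\mathcal T(U)$ be the sum of $f_i(k_i)$ over the $i\in\mathcal B$ with $\Theta+H_i\le U$. For large $U$, these indices include all those with $u_i\le U-1$ and none with $u_i>U+1$. By (8) and (9),
$$\mathcal T(U)\ge cD(U-1)-CE(U+2),\qquad\text{with }c>0.$$
Hence $\mathcal T(U_l)\to+\infty$ $\mathbb P$-a.s. Exchanging the roles of $Q_i$ and $Q_i'$ shows that $\mathcal T(U_l)\to-\infty$ $\mathbb P'$-a.s.

By Step 1, $\mathcal T$ differs by a bounded amount from a function of $(\Theta,R,\xi)$. So the two laws of $(\Theta,R)$ are singular, which is a contradiction. $\square$

### 5.3 Proof of Theorem 3

*Proof of (i).* Assume that the law of $(Y,\mathcal S)$ is not singular to some product measure. We prove that $(K_\alpha)$ holds for some $\alpha$. If $\nu=0$, then $(K_2)$ is trivial, so let $\nu\ne0$.

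Since $Y$ has a density, the law of $(Y,R)$ dominates a non-zero measure of the form $f(y,r)\,dy\,\mathbf Q(dr)$. Dilations act continuously on $L^1$. Therefore
$$\text{for all small }|t|,\text{ the laws of }(Y,R)\text{ and }(e^tY,R)\text{ are not mutually singular.}\tag{10}$$

By Lemma 7, the set of $(y,R)$ for which $\omega(b_i/y)-H_i$ converges contains $(Y,R)$ a.s. By (10), it contains $(e^tY,R)$ with positive probability. Thus Lemma 8 applies. The case $a=0$ is impossible, since $Y$ would then be a function of $R$, contrary to (10).

So $\alpha=1+a\in(1,2]$. By (5) and (10), the hypothesis of Lemma 10 holds for some $\tau>0$.

Since $P(u)\to\pi^\alpha$, we have $d(P(u),\pi^\alpha)\le\sum_{n\ge1}\Delta(u+n\tau)^{1/2}$. Also $V(u)\le e^{-n\tau}V(u+n\tau)$. For $\lambda>0$, Minkowski's inequality yields
$$\int_{u^\circ}^\infty V(u)^\lambda\,d(P(u),\pi^\alpha)^2\,du\le C\int_{u^\circ}^\infty V(u)^\lambda\Delta(u)\,du.\tag{11}$$

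We now use Lemma 10 twice. As $J$ is bounded, it first gives $D(U)=O(U^9)$. Since $V$ grows exponentially, the right side of (11) is finite for $\lambda=1/2$. Hence the set
$$B=\{u\geq u^\circ:\ d(P(u),\pi^\alpha)^2>V(u)^{-1/4}\}$$
satisfies $\int_BV^{1/4}du<\infty$. Outside $B$, the function $J$ decays exponentially by Lemma 9. It follows that $E(\infty)<\infty$.

Lemma 10 now gives $D(\infty)<\infty$, so (11) is finite for $\lambda=1$. Since $V(u)\,du=\rho(v)\,dv$ and $\rho\to a>0$, this is $(K_\alpha)$.

The last sentence of (i) follows by taking the product of the law of $Y$ with $\mathbf Q$. $\square$

*Proof of (ii).* Let $\mathbb P^*$ be the law of the homogeneous forest of Section 4, started from $m$ ancestors at the same time $\omega(v_T)$.

In the clock $u$, the immigration events form a Poisson process under both laws. The integral in (1) is, up to a finite term, the squared Hellinger distance between the two intensities. Moreover, (1) forces $\nu_0\neq0$, so both intensities are positive. By Kakutani's criterion the two immigration processes have equivalent laws, and we condition on the immigration.

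Condition $(K_\alpha)$ forces $\nu\ne0$, so the two forests are equivalent up to any finite number of branchings. We use the theorem of Kabanov, Liptser and Shiryaev [16, Chapter VII, §6]. For two such laws, one is absolutely continuous with respect to the other if and only if, almost surely under the former, the squared Hellinger distances between the one-step conditional laws are summable.

Here that series is $\sum_{i\in\mathcal B}d(P(u_i),\pi^\alpha)^2$. It is a.s. finite if its compensator
$$\int^\infty Z_u\,d(P(u),\pi^\alpha)^2\,du\tag{12}$$
is. Under $\mathbb P$ we have $Z_u\asymp V(u)$ and $V(u)du\le dv$. So (12) is finite by $(K_\alpha)$, and $\mathbb P\ll\mathbb P^*$.

Consequently, $\mathbb P$-a.s., both $Z_u/V(u)$ and $Z_ue^{-u/a}$ have positive finite limits. The deterministic ratio $V(u)e^{-u/a}$ must therefore converge in $(0,\infty)$. Hence (12) is also finite under $\mathbb P^*$, and $\mathbb P\sim\mathbb P^*$. Moreover, $Y$ is a constant multiple of $W^*=\lim Z_ue^{-u/a}$.

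Under $\mathbb P^*$, the holding times are $\mathsf e_i/(b_i+\kappa)$, where the $\mathsf e_i$ are standard exponential variables, independent of each other and of $\mathcal S$. Thus $-a\log W^*$ is the sum of a function of $\mathcal S$ and of
$$\sum_{i\ge0}\frac{\mathsf e_i-1}{b_i+\kappa}.$$
Since $\sum_i1/(b_i+\kappa)=\infty$, the sum over $i\ge1$ is unbounded below given $\mathcal S$. Adding the exponential term $i=0$ produces a conditional density that is positive on all of $\mathbb R$.

So the law of $(W^*,\mathcal S)$ is equivalent to the product of Lebesgue measure and the law of $\mathcal S$. By Theorem 2, the latter is equivalent to the law of the shape of the $m$-stopped $M_{\alpha,\kappa}$-coalescent. $\square$

*Proof of (iii).* We have $1-p_2(v)\le d(p(v),\pi^2)^2$ and $\mathbb E[Z_u]=mV(u)/v_T$. By $(K_2)$, the number of non-binary branchings has finite mean.

Hence there are $u$ and $b$ such that, with positive probability, $Z_u=b$ and all later branchings are binary. The state $b$ can be reached at time $u$ through binary branchings alone. By the Markov property, all branchings are binary with positive probability.

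Given $Z$, the ancestors that split are chosen uniformly. On this event, the shape is therefore independent of $Z$, and hence of $Y$. It has the same law as for $\Psi(q)=q^2$. In that case it is independent of the weight in Theorem 2, so it is the shape of the $m$-stopped Kingman coalescent. $\square$

### 5.4 Proof of Proposition 4

Suppose that the law of $\mathcal S$ is not singular to that of the shape of some $m$-stopped $M$-coalescent. That coalescent must come down from infinity. By Blumenthal's zero-one law, tail functions of $R$ are a.s. constant under it.

Let $O(y,R)\in[0,\infty]$ be the oscillation at infinity of the sequence $\omega(b_i/y)-H_i$. It is a tail function of $R$. As a function of $\log y$, it is either Lipschitz or identically infinite. Under the coalescent, $O(\cdot,R)$ is therefore a.s. equal to a deterministic function $O_0$.

By non-singularity, $O(\cdot,R)=O_0$ with positive $\mathbb P$-probability. On this event $O_0(Y)=0$ a.s., by Lemma 7. Since $Y$ has a density, the zero set of $O_0$ has positive Lebesgue measure. By Steinhaus's theorem, for every small $t$ it contains a pair $y,e^ty$. So Lemma 8 applies.

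If $a=0$, then $Y$ is a tail function of $R$. It is then equal to a constant with positive probability, which is impossible. Hence $\Psi$ is regularly varying with an index in $(1,2]$. $\square$
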